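\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spi}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Affine Kac-Moody groups with few relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How few relations suffice to define an affine Kac-Moody group over a finite field?
We show that every simply connected such group of rank at least $3$ has a presentation with
$2$ generators and at most $45$ relations. The previous bound was $72$, with exceptions over
$\bF_2$ and $\bF_3$. For all but finitely many Dynkin diagrams, and over every finite field,
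$2$ generators and $3$ relations suffice. This is within one relation of the lower bound,
and it cannot hold in all ranks: the group $\wt A_2(4)$ needs at least $8$ relations.
\end{abstract}

\maketitle

\section{Introduction}

Several infinite families of groups of Lie type have presentations of uniformly bounded size.
Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} gave explicit bounds for the finite simple groups
other than the small Ree groups, and Capdeboscq \cite{C1} proved that a bound exists for affine Kac-Moody groups.
Capdeboscq, Kirkina and Rumynin \cite[Theorem 1.1]{CKR} then found a numerical one:

\smallskip
{\em A simply connected affine Kac-Moody group of rank at least $3$ over $\bF_q$, $q\geq4$,
can be defined by $72$ relations on $2$ generators.}
\smallskip

For $q=2$ their theorem excludes all diagrams with a multiple bond, and for $q=3$ those with a triple bond.
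For $\wt A_2(2)$ and $\wt A_2(3)$ it uses three generators. We know of no later improvement.
Our first result lowers the bound and has no exceptions.

\begin{theorem}\label{th:all}
Let $G$ be a simply connected affine Kac-Moody group of rank at least $3$ over any finite field.
Then $G$ has a presentation with $2$ generators and at most $45$ relations.
\end{theorem}

Table~1 compares the bounds family by family.

\begin{table}[h]
\caption{Relations on $2$ generators (largest value in each family)}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|c|}\hline
Type & \cite{CKR} & here & Type & \cite{CKR} & here\\ \hline
$\wt A_n,\wt D_n,\wt E_n$ & 45 & 45 & $\wt C_2,\wt C_2^t,\wt C_2'$ & 52 & 34\\
$\wt B_n,\wt B_n^t$ & 58 & 44 & $\wt C_3,\wt C_3^t,\wt C_3'$ & 61 & 43\\
$\wt F_4,\wt F_4^t$ & 52 & 39 & $\wt C_n,\wt C_n^t,\wt C_n'$, $n\geq4$ & 72 & 45\\
$\wt G_2,\wt G_2^t$ & 42 & 42 & & & \\ \hline
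\end{tabular}
\end{table}

The bounds of \cite{CKR} are worst in large rank. Our main result shows that there very few relations are needed.
Its proof also covers the indefinite diagrams $E_n$.

\begin{theorem}\label{th:three}
Let $G$ be a simply connected Kac-Moody group over any finite field, of affine type or of type $E_n$,
and of rank at least $3\cdot10^8$. Then $G$ has a presentation with $2$ generators and $3$ relations.
Every presentation of $G$ has at least $2$ relations.
\end{theorem}

We have not tried to optimise the bound on the rank. The two theorems have the following consequences.

\begin{cor}\label{cor:chev}
Let $\mathbf G$ be a simple simply connected Chevalley group scheme of rank $n\geq2$.
For every $q$ the group $\mathbf G(\bF_q[t,t^{-1}])$ has a presentation with $2$ generators and at most $46$ relations.
If $n\geq3\cdot10^8$, then $4$ relations on $2$ generators suffice, and for $q>2$ at least $3$ are necessary.
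\end{cor}

\begin{cor}\label{cor:simple}
There are infinite simple groups with Kazhdan's property (T) that have $2$ generators and $3$ defining relations.
\end{cor}

One would like Theorem~\ref{th:three} to hold in the whole range of Theorem~\ref{th:all}. This is false.

\begin{prop}\label{pr:lower}
Every presentation of $\wt A_2(4)$ has at least $8$ relations.
\end{prop}

Thus the best constant in Theorem~\ref{th:all} lies between $8$ and $45$. We do not determine it,
nor do we know whether $2$ relations suffice in Theorem~\ref{th:three}.

Our methods have three sources. Theorem~\ref{th:all} follows the amalgam strategy of \cite{C1,CKR}, with a cheaper
treatment of double bonds. The device of fusing two relators into one, at the price of a central extension,
is classical in the study of efficient presentations (see \cite{CHRR}). The first two relations in
Theorem~\ref{th:three} are a compressed form of a three-relator presentation in \cite[Section 3.1]{GKKL}.
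We take from there the idea of letting a Frobenius group permute Carmichael's generators of an alternating group,
with the multiplier and the $3$-cycle being powers of one generator.

The paper is organised as follows. Section~\ref{s:back} collects background results.
Section~\ref{s:sp} treats $\Sp(4,q)$, and Section~\ref{s:all} proves Theorem~\ref{th:all} type by type.
In Section~\ref{s:large} we construct special generators in large rank, and in Section~\ref{s:three} we find three
relations for them. Section~\ref{s:last} contains the lower bounds and the corollaries.

\section{Background results and outline of the proof}\label{s:back}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Permutations act on the right. The letter $\omega$ denotes a generator
of $\bF_q^\times$, and $x_{ij}(a)$ is an elementary matrix.

\subsection{Finite groups}\label{ss:finite}
We use the following known facts.

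(F1) The group $\SL(2,q)$ has a presentation with $9$ relations, and with $5$ if $q$ is even.
This presentation of a fundamental $\SL(2,q)$ extends to one of $\SL(n,q)$ by adding generators and at most $16$
relations ($5$ if $n=3$, and $11$ if $n=4$). It extends to one of $\Spi(2n,q)$, $n\geq4$, by adding at most $25$ relations.
The group $G_2(q)$, $q>2$, has a presentation with at most $31$ relations, and $\Sp(4,2)\cong S_6$ has one with at most $7$.
See \cite{GKKL} and \cite[Table 3 and Section 3.1]{CKR}.

(F2) The covering group of a non-abelian simple group of order less than $10^5$ has a presentation with $2$ generators
and $2$ relations \cite{CHRR}. Hence $3$ relations suffice for $\SL(2,9)$, and $5$ for $G_2(2)=\mathrm{PSU}(3,3).2$.
Also $\SL(2,3)=\langle a,b\mid a^3=b^3=(ab)^2\rangle$.

(F3) Every non-central element of a finite quasisimple group belongs to a generating pair \cite{GK}.
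The groups $\SL(2,q)$, $\SL(2,q)^2$, $\Sp(4,q)$ and $\SL(3,q)\times\SL(n,q)$, $n>3$, are $2$-generated for all $q$.
See \cite[Section 2.3]{CKR}; the cases with a factor that is not quasisimple are elementary.

(F4) A group is {\em superperfect} if it is perfect and its Schur multiplier is trivial. The derived subgroup of a central
extension of a superperfect group $H$ maps isomorphically onto $H$. The following groups are superperfect:
$\SL(2,q)$ for odd $q\neq3,9$; $\Sp(4,q)$ for $q>2$; and the finite simply connected Chevalley groups of classical
type and rank at least $5$ \cite[Section 6.1]{GLS}.

\subsection{Simply connected Kac-Moody groups}
Let $G$ be the simply connected split Kac-Moody group over $\bF_q$ with Dynkin diagram $\Delta$.
We name affine diagrams as in \cite{CKR}. Each node $i$ gives a subgroup $L_i\cong\SL(2,q)$.
For a set $J$ of nodes put $L_J=\langle L_i\mid i\in J\rangle$. If $J$ is spherical, $L_J$ is the simply connected
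Chevalley group of type $J$.

\begin{theorem}[Curtis--Tits, Abramenko--M\"uhlherr \cite{AM}, Allcock \cite{Al}]\label{th:CT}
Let $\Delta$ be spherical, or simply laced, or affine of rank at least $3$. For every $q$, the group $G$ is the
direct limit of the system formed by the $L_i$ and the $L_{\{i,j\}}$.
\end{theorem}

The affine case over $\bF_2$ and $\bF_3$ is covered by \cite[Corollary 1.2]{Al}.

\subsection{$2$-Generation}

\begin{prop}\label{pr:gen}
Every simply connected affine Kac-Moody group of rank at least $3$ over $\bF_q$ is $2$-generated.
\end{prop}

\begin{proof}
Apart from $\wt A_2(2)$ and $\wt A_2(3)$, this is due to Capdeboscq and R\'emy (see \cite{C2} and \cite[Section 2.3]{CKR}).
These two groups are perfect central extensions of $\SL_3(\bF_q[t,t^{-1}])$, so it suffices to generate the latter.
The ring is Euclidean. Hence it is enough to produce $\SL(3,q)$ and elementary matrices with entries $t$ and $t^{-1}$.

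For $q=2$ let $a=x_{12}(t)x_{23}(t^{-1})$ and let $b$ be the matrix of a $3$-cycle. Then $a^2=x_{13}(1)$ and $b$ generate
$\SL(3,2)$, while $[a,x_{23}(1)]=x_{13}(t)$ and $[a,x_{12}(1)]=x_{13}(t^{-1})$.

For $q=3$ let $a=\left(\begin{smallmatrix}1&-t\\ t^{-1}&0\end{smallmatrix}\right)\oplus(1)$. Then $a^3=\diag(-1,-1,1)$, and by (F3)
there is $b$ with $\langle a^3,b\rangle=\SL(3,3)$. Finally, $ax_{13}(1)a^{-1}=x_{13}(1)x_{23}(t^{-1})$ and $ax_{23}(1)a^{-1}=x_{13}(-t)$.
\end{proof}

\subsection{Lifts}
It is convenient to allow auxiliary generators that the relations do not determine.
Let $E$ be a group given by finitely many generators and at most $s$ relations, and let $\phi:E\to G$ be a homomorphism.
A {\em lift} of $H\leq G$ is a subgroup of $E$ that $\phi$ maps isomorphically onto $H$.
If such $E$, $\phi$ and lift exist, we say that $H$ {\em lifts at cost $s$}.

A lift remains a lift when we add generators with chosen images, or relations that hold in $G$.
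In particular, (F1) tells us the cost of extending a lift of $\SL(2,q)$.
Two lifts of a $2$-generated group can be identified at extra cost $2$.
Lifts of two commuting $2$-generated groups can be made to commute at extra cost $4$.
By Theorem~\ref{th:CT}, lifts of the $L_i$ generate a lift of $G$ as soon as any two of them generate a lift of $L_{\{i,j\}}$.

The next lemma is a variant of \cite[Lemma 2.3]{GKKL}.

\begin{lemma}\label{le:lift}
If $G$ lifts at cost $s$ and is generated by a finite set $D$, then $G$ has a presentation on $D$ with at most $s+|D|$ relations.
\end{lemma}

\begin{proof}
For each element of $D$ add a generator to $E$, and a relation equating it with the corresponding element of the lift.
Then for each old generator add a relation, valid in $G$, that expresses it as a word in $D$.
The resulting group is generated by the lift of $G$, so it is $G$.
Tietze transformations remove the old generators together with the relations of the second kind.
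\end{proof}

\subsection{Outline}
For Theorem~\ref{th:all} we show that $G$ lifts at cost $43$.
For Theorem~\ref{th:three} two relations produce a large alternating group $A$.
The third says that a certain word is conjugate to an involution. Whatever the conjugator is,
this forces the remaining generators to commute with most of $A$. All other relators are then moved apart by $A$
and stored in the conjugator.

\section{Presentation of $\Sp(4,q)$}\label{s:sp}

Let $H\cong\Sp(4,q)$ be any subgroup of $G$. Let it act on the left on $V_1\perp V_2$, where $V_i$ has hyperbolic
basis $e_i,f_i$. Put $L=\Sp(V_1)$, let $\sigma$ interchange $(e_1,f_1)$ with $(e_2,f_2)$, and put $K=\langle L,\sigma\rangle=L\wr C_2$.

\begin{lemma}\label{le:K}
The group $K$ lifts at cost $9$.
\end{lemma}

\begin{proof}
The four relations
\begin{equation}\label{eq:wr}
\sigma^2=[a,a^\sigma]=[a,b^\sigma]=[b,b^\sigma]=1
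\end{equation}
force $M=\langle a,b\rangle$ to commute with $M^\sigma$. If $q$ is even or $q\in\{3,9\}$, then $L$ lifts at cost $5$,
and we impose \eqref{eq:wr} on two generators $a,b$ of the lift.

For other $q$ take the presentation of $L$ with $9$ relations. By (F3) one of its generators belongs to a generating pair $a,b$.
Only the other member of the pair needs a new relation in the proof of Lemma~\ref{le:lift}, so
$L=\langle a,b\mid\rho_1,\dots,\rho_{10}\rangle$. On generators $a,b,\sigma$ impose \eqref{eq:wr} and
$\rho_{2i-1}=\rho_{2i}^\sigma$ for $1\leq i\leq5$. Each $\rho_i$ lies in $M\cap M^\sigma$, so it is central in $M$.
By (F4), $M'$ is a lift of $L$, and $\langle M',\sigma\rangle$ is a lift of $K$.
\end{proof}

\begin{prop}\label{pr:sp}
The group $H$ lifts at cost $13$.
\end{prop}

\begin{proof}
For $v\in V_1$ and $a\in\bF_q$ define elements of $H$ by
$$y(v):x\mapsto x+\langle x,v\rangle e_2+\langle x,e_2\rangle v,\qquad u'(a):x\mapsto x+a\langle x,e_2\rangle e_2 .$$
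They satisfy
\begin{equation}\label{eq:heis}
y(v)y(w)=y(v+w)\,u'(\langle w,v\rangle).
\end{equation}
Let $U$ be the stabiliser of $e_1$ in $L$, so that $U^\sigma=\{u'(a)\}$. Let $h_i$ act as $\diag(\omega,\omega^{-1})$ on $V_i$
and trivially on the other summand. Put $T=\langle h_1,h_2\rangle$ and $h=h_1h_2^{-1}$.
The group $C=\langle h,\sigma,U\rangle$ centralises $y(e_1)$.

The group $C$ is $2$-generated. Indeed, let $1\neq u\in U$. If $q\leq3$, then $C=\langle hu,\sigma\rangle$.
If $q\geq4$, then $h\,h^{\sigma u}$ is a non-trivial element of $U$, and $\langle h\rangle$ acts irreducibly on $U$,
so $C=\langle h,\sigma u\rangle$.

Identify $K$ with the lift of Lemma~\ref{le:K}. Add a generator $y$ mapping to $y(e_1)$, and two relations making it commute with $C$.
Put $y_0=1$, and $y_v=xyx^{-1}$ whenever $x\in L$ and $xe_1=v$. This is well defined.
The group $U^\sigma$ centralises every $y_v$, and $h_2y_vh_2^{-1}=y_{\omega v}$.
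Now impose \eqref{eq:heis} on the $y_v$ for the two pairs $(e_1,f_1)$ and $(e_1,\omega f_1)$. The total cost is $13$.

Conjugation by $LT$ gives \eqref{eq:heis} for all independent pairs. If $v,w$ are non-zero and dependent,
choose $x$ outside their span. Expanding $y_v(y_wy_x)$ and $y_{v+w}y_x$ by the independent case gives $y_vy_w=y_{v+w}$.
So the products $y_vu'(a)$ form a group normalised by $LT$. Together with $LT$ it generates a lift $P$ of the stabiliser of $\langle e_2\rangle$.

Let $N\leq K$ be the monomial subgroup, so that $N/T$ is the Weyl group. The stabiliser in $N$ of the root of $y(e_1)$ is $T\langle\sigma\rangle$.
It normalises $\{y_{ae_1}\mid a\in\bF_q\}$, which consists of $1$ and the $T$-conjugates of $y$.
Hence the $N$-conjugates of this group and of $U$ give one lift of each root subgroup, and the lifts for a positive system lie in $P$.
So the lifts for any two non-opposite roots lie in a conjugate of $P$, and satisfy Steinberg's relations.
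These define $\Sp(4,q)$ \cite[Theorem 9]{St}.
\end{proof}

\begin{cor}\label{cor:double}
If $q>2$, a subgroup $H_1\times H_2\cong\Sp(4,q)^2$ of $G$ lifts at cost $17$.
\end{cor}

\begin{proof}
Let $a_i,b_i$ be corresponding generators of $H_i$. Lift the diagonal subgroup $\langle a_1a_2,b_1b_2\rangle$ at cost $13$,
and call the lifted generators $a,b$. Add generators $a_1,b_1$, put $a_2=a_1^{-1}a$ and $b_2=b_1^{-1}b$,
and make the groups $M_i=\langle a_i,b_i\rangle$ commute at cost $4$.
Every relator $\rho$ of $\Sp(4,q)$ satisfies $\rho(a_1,b_1)\rho(a_2,b_2)=1$. Hence $M_i$ is a central extension of $H_i$,
and $M_1'M_2'$ is the required lift.
\end{proof}

\section{Affine Kac-Moody groups of arbitrary rank}\label{s:all}

Theorem~\ref{th:all} follows from Proposition~\ref{pr:gen}, Lemma~\ref{le:lift} and the next statement.

\begin{prop}\label{pr:43}
If $\Delta$ is affine of rank at least $3$, or of type $E_n$ with $n\geq10$, then $G$ lifts at cost $43$.
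\end{prop}

We go through the types. Every subgroup that we identify or make commute is $2$-generated by (F3),
and each case ends with an application of Theorem~\ref{th:CT}.

\subsection{Simply laced types}
For $\wt A_n$, $\wt D_n$ and $\wt E_n$, presentations with at most $43$ relations are given for all $q$ in \cite[Theorem 1.2]{CKR}.
The diagram $E_n$ is a path $1,\dots,n-1$ with a node $0$ joined to $3$.
Lift $\SL(n,q)$, extend the lift of $L_3$ to $L_{\{0,3\}}$, and make $L_0$ commute with $\SL(3,q)\times\SL(n-3,q)$.
The cost is $25+5+4=34$.

\subsection{$\wt B_n$ and $\wt B_n^t$}
Let the double bond join $n-1$ to the end node $n$. Lift $L_{\{n-1,n\}}$ by Proposition~\ref{pr:sp}.
Extend the lift of $L_{n-1}$ to $L_{\{0,\dots,n-1\}}$, which is $\Spi(2n,q)$, or $\SL(4,q)$ if $n=3$.
Make $L_n$ commute with $L_{\{0,\dots,n-2\}}$. The cost is at most $13+25+4=42$.

\subsection{$\wt C_n$, $\wt C_n^t$ and $\wt C_n'$}
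The diagram is a path $0,\dots,n$ with a double bond at each end. First lift $L_{\{0,1\}}$ and $L_{\{n-1,n\}}$.
This costs $26$ if $n\leq3$. If $n\geq4$ it costs at most $17$, by Corollary~\ref{cor:double} for $q>2$ and by (F1) for $q=2$.

If $n=2$, identify the two lifts of $L_1$ and make $L_0$ commute with $L_2$. The cost is $26+2+4=32$.

If $n\geq3$, extend the lift of $L_1$ to $L_{\{1,\dots,n-1\}}\cong\SL(n,q)$ and identify the two lifts of $L_{n-1}$.
Make $L_n$ commute with $L_{\{1,\dots,n-2\}}$. Now $L_{\{1,\dots,n\}}$ is lifted, and we make $L_0$ commute with $L_{\{2,\dots,n\}}$.
The cost is $26+5+2+8=41$ for $n=3$, and at most $17+16+2+8=43$ for $n\geq4$.

\subsection{$\wt F_4$ and $\wt F_4^t$}
The diagram is a path $0,\dots,4$ with a double bond between $2$ and $3$. Lift $L_{\{2,3\}}$, and extend the lifts of $L_2$ and $L_3$
to $L_{\{0,1,2\}}$ and $L_{\{3,4\}}$. Make $L_{\{0,1\}}$ commute with $L_{\{3,4\}}$, and $L_2$ with $L_4$. The cost is $13+11+5+8=37$.

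\subsection{$\wt G_2$ and $\wt G_2^t$}
Lift $L_{\{1,2\}}\cong G_2(q)$ by (F1) or (F2), extend the lift of $L_1$ to $L_{\{0,1\}}$, and make $L_0$ commute with $L_2$.
The cost is at most $31+5+4=40$. This proves Proposition~\ref{pr:43}.

\section{Generators in large rank}\label{s:large}

In this section $\Delta$ belongs to one of the seven infinite affine families or to the family $E_n$.
Then $\Delta$ consists of a simply laced path $1,\dots,m-1$ and one or two {\em extra} nodes $\nu$, joined only to nodes among $1,2,3,m-2,m-1$.
The rank is $m$ or $m+1$. We assume $m\geq40$.

The path gives a subgroup $X=\SL(m,q)$. For $\Sigma\subseteq I=\{1,\dots,m\}$ let $X(\Sigma)$ be the special linear group on the coordinates
in $\Sigma$, and $\Alt(\Sigma)$ its subgroup of even permutation matrices.
An element of $G$ {\em lives on} $D\subseteq I$ if it centralises $X(I\setminus D)$.
The diagram shows that each extra $L_\nu$ lives on a set of at most three coordinates, taken from $1,2,3,m-1,m$.
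Call $\Sigma$ {\em admissible} if $|\Sigma|\geq40$ and $\Sigma$ contains the first five and the last five coordinates.
For such $\Sigma$ let $G(\Sigma)$ be generated by $X(\Sigma)$ and the extra $L_\nu$.

\begin{lemma}\label{le:super}
The group $G$ is superperfect.
\end{lemma}

\begin{proof}
For an extra node $\nu$ let $J_\nu$ be the set of nodes within distance $6$ of $\nu$, omitting node $1$ in type $E_n$.
By (F4) the groups $X$ and $L_{J_\nu}$ are superperfect. They generate $G$, so $G$ is perfect.
In a central extension of $G$ they have unique lifts. These agree on the subgroup belonging to the path nodes of $J_\nu$, since that subgroup is perfect.

It remains to consider a pair $\nu,i$ with $i\notin J_\nu$. One of $L_\nu,L_i$ lies in a perfect subgroup that centralises the other.
Indeed, take the subgroup given by the nodes within distance $3$ of $\nu$, or take $L_{\{1,2\}}$ when $i=1$ in type $E_n$.
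The commutator of preimages is bimultiplicative on commuting subgroups, so the lifts of $L_\nu$ and $L_i$ commute.
By Theorem~\ref{th:CT} the extension splits.
\end{proof}

\begin{lemma}\label{le:local}
For admissible $\Sigma$, the group $G(\Sigma)$ is isomorphic to the simply connected group $G_0$ of the same family with $|\Sigma|$ in place of $m$.
\end{lemma}

\begin{proof}
Consider the extra simple roots and the roots $\alpha_i+\dots+\alpha_{j-1}$, where $i<j$ are consecutive in $\Sigma$.
They are positive and linearly independent, and have the Cartan matrix of $G_0$.
Their groups $L_\nu$ and $X(\{i,j\})$ form the amalgam of $G_0$, so Theorem~\ref{th:CT} gives a surjection $G_0\to G(\Sigma)$.
It induces an embedding of Weyl groups and sends real root subgroups to real root subgroups of the same sign.
By the two Bruhat decompositions its kernel lies in both standard Borel subgroups, hence in the torus.
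It is injective on the torus, because the new simple coroots are sums of disjoint sets of old ones.
\end{proof}

\begin{lemma}\label{le:twist}
Let $\Sigma_0$ be admissible and let $D\subseteq\Sigma_0$ have $16$ elements. There is $\gamma\in G(\Sigma_0)$, living on $D$, such that
$\langle\Alt(\Sigma),\Alt(\Sigma)^\gamma\rangle=G(\Sigma)$ for all $\Sigma\supseteq\Sigma_0$.
\end{lemma}

\begin{proof}
Let $x_1=x_{12}(1)$ and $x_2=x_{12}(\omega)$, and let $x_3,\dots,x_s$ be the root elements $x_{\pm\alpha_\nu}(1)$ of the extra nodes.
Let $Y_1(\Sigma)=\Alt(\Sigma)$, let $Y_2(\Sigma)$ be the special linear group on $\Sigma$ over the prime field, and let $Y_i(\Sigma)=X(\Sigma)$ for $i\geq3$.
Then $Y_i(\Sigma)\leq\langle\Alt(\Sigma),x_1,\dots,x_{i-1}\rangle$.

We claim that $R_i=\langle Y_i(\Sigma),Y_i(\Sigma)^{x_i}\rangle$ contains $x_i$, and for $i\geq3$ its whole root subgroup.
Note that $R_i\supseteq[x_i,Y_i(\Sigma)]$.
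The group $R_1$ contains $x_{12}(-1)x_{13}(1)$ and $x_{34}(-1)x_{54}(1)$, whose commutator is $x_{14}(-1)$.
The group $R_2$ contains $[x_2,x_{23}(1)]=x_{13}(\omega)$.
For $i\geq3$ we may assume by symmetry that $x_i=x_{\alpha_\nu}(1)$. Let $\alpha$ be an adjacent simple root.
If the bond is single, the commutators $[x_i,x_\alpha(a)]$ form the root subgroup of $s_\alpha(\alpha_\nu)$, which suffices.
If it is double, choose coordinates with $\alpha=\ve_2-\ve_1$ and $\alpha_\nu=\kappa\ve_1$, where $\kappa\in\{1,2\}$. Then
$$[x_i,x_\alpha(a)]=x_{\ve_1+\ve_2}(\pm a)\,x_{\kappa\ve_2}(\pm a^\kappa).$$
A further commutator with $x_{\ve_3-\ve_1}(1)$ gives $x_{\ve_2+\ve_3}(\pm a)$.
So $R_i$ contains the first factor above, and hence the second. The squares generate $\bF_q$ additively, and the claim follows.

Conjugate the $x_i$ by elements of $\Alt(\Sigma_0)$ to elements $\gamma_i$ living on disjoint subsets $D_i$ of $D$.
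Put $\gamma=\gamma_s\cdots\gamma_1$ and $R=\langle\Alt(\Sigma),\Alt(\Sigma)^\gamma\rangle$.
Suppose that $\gamma_1,\dots,\gamma_{i-1}\in R$. Then $R$ contains $Y_i(\Sigma)$ and $\Alt(\Sigma)^{\gamma_s\cdots\gamma_i}$.
It therefore contains
$$Y_i(\Sigma\setminus D_i)^{\gamma_i}\quad\text{and}\quad\Alt\bigl(\Sigma\setminus(D_{i+1}\cup\dots\cup D_s)\bigr)^{\gamma_i},$$
which generate $Y_i(\Sigma)^{\gamma_i}$. So $R$ contains $R_i$ and $\gamma_i$. By induction $R=G(\Sigma)$.
\end{proof}

Fix the primes $k=1223$ and $\ell=2k+1=2447$. Put $\Omega=\bF_\ell\cup\{\star,\star'\}$.
Write $A(S)$ for the alternating group on $S\subseteq\Omega$, and $A=A(\Omega)$.
Given a partition $I=F\sqcup\bigsqcup_{i\in\Omega}B_i$ with all $B_i$ of equal size, we embed $A$ in $\Alt(I)$ by letting it permute the $B_i$
through order-preserving bijections. Put $\Sigma_S=F\cup\bigcup_{i\in S}B_i$. Call $S$ {\em based} if it contains $\star$ and $\star'$.

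\begin{prop}\label{pr:cv}
Let $m\geq3\cdot10^8-1$. There are such a partition, with $F$ admissible, and elements $c,v\in G$ of finite orders $f,r$, with the following properties.
\begin{enumerate}
\item $f$ is prime to $6$, and $r$ is prime to $2k\ell f$.
\item $c$ centralises $A$, and $v$ centralises $A(\bF_\ell)$.
\item If $S$ is based and $|S|\geq4$, then $\langle A(S),c,v\rangle=G(\Sigma_S)$.
\item If moreover $\pi\in A(S)$ is a double transposition, then in $G(\Sigma_S)$ the element $vc$ is conjugate to $\pi$, and $c$ is a product of two conjugates of $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose the block size $d$. At least $49$ consecutive integers $d$ satisfy $m/(\ell+6)\leq d\leq m/(\ell+5)$.
For them $f=m-(\ell+2)d$ lies between $3d$ and $4d$.
Let $2^a$ be the power of $2$ in $(d,2d]$. Discard the at most $15$ consecutive values with $2^a<d+16$.
There remain $12$ consecutive values with the same $a$.
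Since $\ell+2$ is prime to $6k\ell$, four of these make $f$ prime to $6$, and at most two make $r=f+2^a$ divisible by $k$ or $\ell$.
Choose $d$ accordingly. Then (1) holds.

Take a partition with $|B_i|=d$ and with $F$ admissible of size $f$. Let $c$ be an $f$-cycle on $F$.
Choose $U$ of size $2^a$ with $B_{\star'}\subseteq U\subseteq B_\star\cup B_{\star'}$, and $D\subseteq U\cap B_\star$ of size $16$.
Let $e$ be a product of $2d$ disjoint transpositions of the following form.
Of these, $2^a$ match the points of $U$ with points of $F$. The others come in pairs $(i_1\,i_3)(i_2\,i_4)$, where $i_1,\dots,i_4$ are consecutive along $c$.
This uses $4d-2^a\leq f$ points of $F$. Following the orbit of a point shows that $ce$ is an $r$-cycle on $F\cup U$.

The group $\langle c,e\rangle$ is primitive on $F\cup U$. Indeed, a proper block meeting $U$ is $c$-invariant, and it cannot contain $F$ because $f>r/2$.
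So $U$ is a union of blocks, whose size divides $\gcd(2^a,r)=1$.
A finite primitive group containing a cycle with at least three fixed points contains the alternating group \cite{J}.
Hence $\langle c,e\rangle=\Alt(F\cup U)$.

Take $\gamma$ from Lemma~\ref{le:twist} with $\Sigma_0=F\cup U$. It commutes with $c$. Put $v=(ec^{-1})^\gamma$.
Then $v$ has order $r$, (2) holds, and $vc=e^\gamma$.

The group $\langle A(S),c,v\rangle\leq G(\Sigma_S)$ contains $\Alt(F\cup U)^\gamma$ and hence $\Alt(F\cup B_{\star'})$.
Conjugating by $A(S)$ shows that it contains $\Alt(\Sigma_S)$. So it also contains
$\langle\Alt(F\cup U)^\gamma,\Alt(\Sigma_S\setminus D)\rangle=\Alt(\Sigma_S)^\gamma$. This gives (3).

Finally, $\pi$ and $e$ are products of $2d$ disjoint transpositions of $\Sigma_S$, so they are conjugate in $\Alt(\Sigma_S)$.
The cycle $c$ is a product of two involutions with $(f-1)/2\leq2d$ transpositions each.
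Multiplying both by the same $2d-(f-1)/2$ disjoint transpositions of $\Sigma_S\setminus F$ gives (4).
\end{proof}

\section{Presentation with three relations}\label{s:three}

\subsection{The first two relations}
We have $\ell\equiv7\pmod 8$ and $\ell\equiv2\pmod3$. So $2$ generates the non-zero squares of $\bF_\ell$, the element $-1$ is not a square,
and $2$ has a unique cube root $\lambda$, of order $k$.

We need two classical facts. By Carmichael's theorem (see \cite[Section 3]{GKKL}), the $3$-cycles $z_i=(i,\star,\star')$ give a presentation
$$A=\langle z_i,\ i\in\bF_\ell\mid z_i^3=(z_iz_{i'})^2=1\text{ for }i\neq i'\rangle .$$
By Schur's description of the covering group \cite[Section 5.2]{GLS}, a perfect central extension of $A$ has centre of order at most $2$.
In it the preimage of $A(\bF_\ell)$ is perfect, and every preimage of a product of $4n$ disjoint transpositions is an involution.

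Let $j$ be a positive multiple of $4k$ with $j\equiv1\pmod3$, and put
\begin{equation}\label{eq:H}
H=\langle g,b\mid b^\xi=b^2,\ (zz^b)^2=b^\ell\rangle,\qquad\text{where }\xi=g^3,\ z=g^j .
\end{equation}
There is a surjection $\psi:H\to A$ sending $b$ to $i\mapsto i+1$, and $g$ to the product of $(0,\star,\star')$ and $i\mapsto\lambda i$.
It sends $z$ to $(0,\star,\star')$.

\begin{lemma}\label{le:H}
In $H$ we have $b^\ell=1$. There is a normal subgroup $P$ such that $\psi:P\to A$ is a perfect central extension.
Moreover $g=g_0c$ and $b=b_0\beta$, where $g_0,b_0\in P$, the elements $c,\beta\in\ker\psi$ centralise $P$, and
$$\beta^\ell=1,\qquad\beta^c=\beta^\lambda,\qquad c^{4j}\in P .$$
\end{lemma}

\begin{proof}
Put $w=b^\ell$ and $b_1=\xi b\xi^{-1}$, so that $b_1^2=b$. By the second relation $zb^{-1}z$ commutes with $w$.
Conjugating by $\xi^{-1}$, we see that $zb_1^{-1}z$ commutes with $b_1^\ell$, and so with $w$. Hence $w$ commutes with
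$$(zb_1^{-1}z)(zb^{-1}z)^{-1}(zb_1^{-1}z)=z^2 .$$
Since $z^6=\xi^{2j}$, we get $w^{4^j-1}=1$, so $b$ has odd order. Since $g\in\langle\xi,z^2\rangle$, the subgroup $\langle w\rangle$ is normal.

Modulo $w$, the element $z^3=\xi^j$ is central because $k\mid j$. So $R=\langle w,z^3\rangle$ is normal in $H$.
The group $H'$ centralises the cyclic groups $\langle w\rangle$ and $R/\langle w\rangle$, and therefore $H''$ centralises $R$.

Modulo $R$ put $z_i=z^{b^i}$ for $i\in\bF_\ell$. Then $z_i^3=1$ and $z_i^\xi=z_{2i}$, so $(z_iz_{i'})^2=1$ whenever $i'-i$ is a non-zero square.
This relation is symmetric in $i,i'$, so it holds for all $i\neq i'$.
Thus the $z_i$ generate a normal subgroup $N/R$ of $H/R$, which $\psi$ maps isomorphically onto $A$.
Now $N''$ is a central extension of $A$. So $P=N'''$ is a perfect central extension of $A$, and $N=PR$.
As $w$ has odd order, $P\cap\langle w\rangle=1$.

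Work in $H/P$. There $z$ lies in the image of $R$, so $z$, and hence $g$, normalises $\langle b\rangle$.
Let $n$ be the order of $b$ in $H/P$, and write $b^z=b^s$. Since $4\mid j$, the number $s$ is a fourth power modulo $n$.
The second relation reads $z^4b^{(1-s)(1+s^2)}=b^\ell$. So $z^4$ lies in $\langle b\rangle$ and commutes with $\xi$, which gives $z^4=1$. Therefore
$$s^4\equiv1,\qquad(1-s)(1+s^2)\equiv\ell\pmod n .$$
Let $n_0>1$ be a prime power dividing the odd number $n$. If $s\equiv-1\pmod{n_0}$, then $n_0$ divides $\ell-4=7\cdot349$.
This is impossible, since $-1$ is not a fourth power modulo $7$ or $349$.
So $s\equiv1$ or $s^2\equiv-1\pmod{n_0}$, and $n_0\mid\ell$. Hence $w\in P$, and so $w=1$.
We have also shown that $g^{4j}=1$ and $b^g=b^\lambda$ in $H/P$.

Finally $H=P\ker\psi$. We have $[P,\ker\psi]\leq Z(P)$, so $\ker\psi$ centralises the perfect group $P$.
Decompose $g$ and $b$ accordingly, taking $b_0$ of order $\ell$. Then $\beta^\ell=1$.
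The elements $\beta^c$ and $\beta^\lambda$ have odd order and agree modulo $Z(P)$, so they are equal.
\end{proof}

\subsection{The third relation}
Let $G$ be as in Theorem~\ref{th:three}, and take $c,v,f,r$ from Proposition~\ref{pr:cv}.
Let $j$ be whichever of $4kf$ and $8kf$ is $1$ modulo $3$.
Let $\Gamma_0$ have generators $g,h$ and the two relations \eqref{eq:H}, where now $b=h^r$.

By (1) and (2) there is a homomorphism $\phi:\Gamma_0\to G$ with
$$\phi(g)=\psi(g)c,\qquad\phi(h^r)=\psi(b),\qquad\phi(h^\ell)=v .$$
On the perfect group $P$ it agrees with $\psi$. So it sends the element $c$ of Lemma~\ref{le:H} to $c\in G$.
We write $v=h^\ell$ in $\Gamma_0$, and keep the same names for elements and subgroups in all quotients.
Note that $v$ commutes with $b$, and $v^r=b^\ell=1$.

Fix $S=\{\star,\star',0,-1,-2,-3\}$. Choose $p_1,p_2\in P$ over a generating pair of $A(S)$, and call words in $p_1,p_2,c,v$ {\em local}.
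Let $\pi\in\langle p_1,p_2\rangle$ lie over a double transposition. By (3) and (4) there are local words $\theta_0,\theta_1,\theta_2$ such that
$$vc=\pi^{\theta_0},\qquad c=\pi^{\theta_1}\pi^{\theta_2}\qquad\text{in }G .$$
Put $\theta_3=1$. By Lemma~\ref{le:local}, Proposition~\ref{pr:43} and Lemma~\ref{le:lift}, the group $G(\Sigma_S)$ is defined on $p_1,p_2,c,v$ by $47$ relators.
Let $\mathcal R$ consist of these and $c^{-1}\pi^{\theta_1}\pi^{\theta_2}$.
List the local words $\theta_n\tau\theta_n^{-1}$, for $\tau\in\mathcal R$ and $0\leq n\leq3$, as $\rho_1,\dots,\rho_{192}$.

Partition $T=\{1,3,5,\dots,2303\}\subset\bF_\ell$ into $192$ sets $S_i$ of size $6$. Choose $a_i\in P$ carrying $S$ to $S_i$, and put
$$\rho=\rho_1^{a_1}\cdots\rho_{192}^{a_{192}} .$$
Let $y\in P$ lie over $(1\,2)(3\,4)\cdots(2307\ 2308)$, and put $\sigma=\pi y$.
This lies over a product of $1156$ disjoint transpositions, so $\sigma^2=1$. Let $\Gamma$ be the quotient of $\Gamma_0$ by the relation
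\begin{equation}\label{eq:third}
vcy=\sigma^{\rho\theta_0}.
\end{equation}
In $G$ we have $\rho=1$ and $[\theta_0,y]=1$, so \eqref{eq:third} holds there. Thus $\phi$ factors through $\Gamma$, and it is onto by (3).
The presentation in Theorem~\ref{th:three} is given by the next statement.

\begin{prop}
The map $\phi:\Gamma\to G$ is an isomorphism.
\end{prop}

\begin{proof}
{\em Step 1. We have $\beta=1$, and $v$ centralises the preimage $Q$ of $A(\bF_\ell)$ in $P$.}

The images of $b_0$ and $y$ generate a primitive subgroup of $A(\bF_\ell)$. It contains the image of $yy^{b_0^2}$, which is a double transposition.
By Jordan's theorem it is all of $A(\bF_\ell)$. The images of $b_0$ and $b_0^y$ generate a subgroup of index at most $2$ in it, hence the same group.
Since $Q$ is perfect, $Q=\langle b_0,b_0^y\rangle$.

Put $u=cy$. By \eqref{eq:third} we have $(vu)^2=1$, that is, $u^{-1}=vuv$. So conjugation by $v$ fixes $b=b_0\beta$ and sends
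$$b^u=b_0^y\beta^\lambda\quad\text{to}\quad b^{u^{-1}}=b_0^y\beta^{1/\lambda}.$$
The groups $\langle b,b^u\rangle$ and $\langle b,b^{u^{-1}}\rangle$ both have derived subgroup $Q$, so both equal $Q\times\langle\beta\rangle$.
Hence $v$ normalises this product and its two factors, which are characteristic.
Comparing components, we find that $v$ fixes $b_0$, $b_0^y$ and $\beta$, and that $\beta^\lambda=\beta^{1/\lambda}$. As $\lambda^2\neq1$, we get $\beta=1$.

It follows that $\Gamma=\langle P,c,v\rangle$ and that $Z(P)$ is central in $\Gamma$.
Modulo the normal closure of $P$ we have $vc=v^r=c^{4j}=1$, and $r$ is prime to $4j$.
So $P$ normally generates $\Gamma$, and $\Gamma$ is perfect. We pass to $\Gamma_1=\Gamma/Z(P)$, which contains $A$.

\smallskip
{\em Step 2. The words in $\mathcal R$ are central in $\Gamma_1$.}

Say that an element of $\Gamma_1$ is {\em supported on} $W\subseteq\Omega$ if it centralises $A(\Omega\setminus W)$.
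By Step 1, local words are supported on $S$. If an element is supported on each of two disjoint sets whose union misses at least three points,
then it centralises $A$, because the two alternating groups generate $A$.

The word $\rho_0=(vc)^{\theta_0^{-1}}\pi^{-1}$ is local, and $\theta_0$ commutes with $y$.
So \eqref{eq:third} says that $\rho_0\sigma=\sigma^\rho$, or equivalently
$$\rho\rho_0=\rho^\sigma .$$
The left side is supported on $S\cup T$. The right side is supported on the disjoint set $\{2,4,\dots,2304\}$.
Hence $\rho^\sigma$ centralises $A$. So does $\rho$, and $\rho_0=1$.

Each factor $\rho_i^{a_i}$ of $\rho$ is supported on $S_i$. It can be expressed through $\rho$ and the other factors, so it is also supported on $T\setminus S_i$.
Hence every $\rho_i$ centralises $A$. In other words, $\mathcal R$ centralises
$$Y=\langle A,A^{\theta_0},A^{\theta_1},A^{\theta_2}\rangle .$$
Now $vc=\pi^{\theta_0}$ lies in $Y$, and $c$ normalises $Y$ because $c^{-1}\pi^{\theta_1}\pi^{\theta_2}$ centralises it.
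So $Y$ is a normal subgroup containing $A$. Thus $Y=\Gamma_1$, as required.

\smallskip
{\em Step 3. The central quotient $\Gamma_2=\Gamma_1/\langle\mathcal R\rangle$ maps isomorphically onto $G$.}

For a based set $W$ let $\Lambda_W=\langle A(W),c,v\rangle\leq\Gamma_2$. By the choice of $\mathcal R$, the map $\phi$ is injective on $\Lambda_S$.
Conjugating by $A(\bF_\ell)$, we see that it is injective on $\Lambda_W$ whenever $|W|\leq6$.
In particular, for $|W|=4$ the group $\Lambda_W$ is a lift of $G(\Sigma_W)$.

Two based sets of size $4$ have a union of size at most $6$. So these lifts agree on overlaps, and any two of them generate a group on which $\phi$ is injective.
Every $L_i$ and every elementary matrix of $X$ lies in some $G(\Sigma_W)$ with $|W|=4$, and so has a well-defined lift.
By Theorem~\ref{th:CT} the lifts of the $L_i$ generate a lift $\wt G$ of $G$.

A relation $[x_{i_1i_2}(a),x_{i_2i_3}(1)]=x_{i_1i_3}(a)$ involves at most three blocks, so it holds for the lifts.
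Hence $\wt G$ contains the lifts of all elementary matrices. It therefore contains every $\Lambda_W$ with $|W|=4$.
These groups generate $\Gamma_2$, so $\Gamma_2=\wt G$.

\smallskip
Thus $\Gamma_1$ is a perfect central extension of $G$, and $\Gamma_1\cong G$ by Lemma~\ref{le:super}.
For the same reason $\Gamma\cong G$.
\end{proof}

\section{Lower bounds, Chevalley groups and simple groups}\label{s:last}

Suppose that a non-trivial perfect group $\Gamma$ has a presentation with $d$ generators and $s$ relations.
Then $d\geq2$, and the Euler characteristic of the presentation complex gives, for every prime $p$,
\begin{equation}\label{eq:def}
s\geq d+\dim H^2(\Gamma,\bF_p).
\end{equation}
In particular $s\geq2$. This completes the proof of Theorem~\ref{th:three}.

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
The perfect group $\wt A_2(4)$ is a central extension of $\Gamma=\SL_3(\bF_4[t,t^{-1}])$ by a group of order $3$.
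The two groups have the same cohomology modulo $2$. By \eqref{eq:def} it suffices to show that $\dim H^2(\Gamma,\bF_2)\geq6$.

The Schur multiplier of $\SL(3,4)$ is $C_4\times C_4$, and the automorphism $\delta$ induced by $\diag(\omega,1,1)$ permutes its three involutions cyclically
\cite[Sections 6.1 and 6.3]{GLS}. So we may identify $V=H^2(\SL(3,4),\bF_2)$ with $\bF_4$ in such a way that $\delta$ acts as $\omega$.
For $i,j\in\{0,1,2\}$ let $\iota_i:\SL(3,4)\to\Gamma$ be conjugation by $\diag(t^i,1,1)$, and let $\eta_j:\Gamma\to\SL(3,4)$ be evaluation at $t=\omega^j$.
Then $\eta_j\iota_i=\delta^{ij}$. The composite
$$V^3\xrightarrow{\ \sum\eta_j^*\ }H^2(\Gamma,\bF_2)\xrightarrow{\ (\iota_i^*)\ }V^3$$
is given by the invertible Vandermonde matrix $(\omega^{ij})$. So the first map is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chev}]
We have $\mathbf G(\bF_q[t,t^{-1}])\cong G/Z$, where $G$ is the untwisted affine group of rank $n+1$ and $Z\cong\bF_q^\times$ is central \cite[Section 2]{MR}.
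One more relation kills $Z$, which gives the upper bounds. In large rank $Z$ is the Schur multiplier of $G/Z$, by Lemma~\ref{le:super}.
For $q>2$ apply \eqref{eq:def} with $p\mid q-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let $G$ have type $E_n$, where $n\geq3\cdot10^8$ and $n-9$ is a power of $2$. Let $q>1764^n$ be even.
The Cartan matrix has determinant $9-n$, which is prime to $q-1$, so $G$ has trivial centre.
Caprace and R\'emy \cite{CR} show that for an irreducible $2$-spherical diagram of rank $n$ that is neither spherical nor affine, and for $q>1764^n$,
the group $G/Z(G)$ is infinite, simple and has property (T). Now apply Theorem~\ref{th:three}.
\end{proof}

\end{document}
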